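\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\Coh}{\operatorname{Coh}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\OO}{\mathcal O_X}
\newcommand{\UU}{\mathcal U}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\II}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Sheaves of Any Rank With Maximal Third Chern Class on $X_5$]{Sheaves of Arbitrary Rank With Maximal Third Chern Class on the Fano Threefold of Index 2 and Degree 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Vassiliev's bounds on the third Chern class of rank two semistable sheaves on the Fano threefold $X_5$ to arbitrary rank $r$. For every $c_2$ we find the maximal $c_3$ whenever $c_1$ or $2c_1$ is congruent to $0$ or $\pm1$ modulo $r$, and for all $c_1$ when $r\le 8$. For slope semistable sheaves of any rank we do the same on four intervals of slopes. We describe the extremal sheaves for large $c_2$ and obtain smooth rational moduli spaces in every rank.
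\end{abstract}
\maketitle

\section{Introduction}

This work is a sequel to Vassiliev's articles \cite{V25,V26} on semistable rank two sheaves with maximal third Chern class on the Fano threefold $X=X_5$ of index 2 and degree 5. Our aim is to remove the restriction on the rank.

On $\mathbb P^3$ the maximal $c_3$ of stable reflexive rank two sheaves was found by Hartshorne \cite{H}. Schmidt approached the problem through tilt-stability and solved it for semistable sheaves of rank at most four \cite{Sch18,Sch23}; the second of these articles also reviews the earlier work of Okonek--Spindler and Mir\'o-Roig. His method was applied to rank two sheaves on a quadric by Tikhomirov and Vassiliev \cite{TV}, and on $X$ by Vassiliev \cite{V25,V26}. It examines the walls separately for each rank. The argument given here is uniform in the rank.

Let $E$ be a torsion-free sheaf of rank $r$ on $X$ with Chern classes $c_1=c$, $c_2$, $c_3$, viewed as integers. After a twist we may assume that $0<c\le r$. We replace $c_2$ and $c_3$ by the additive invariants $m$ and $x=\chi(E(-1))$, where
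\begin{equation}\label{mx}
c_2=m+\tfrac52c(c-1),\qquad c_3=2x+cc_2-\tfrac13(5c^3+c).
\end{equation}
Thus we have to maximize $x$ for given $r,c,m$. Put
$$g(n)=\left\lfloor\tfrac{n(n-5)}{10}\right\rfloor+1,\quad \varphi_1(n)=g(n)+n-1,\quad\varphi_2(n)=2g(n)+3n-2\qquad(n\ge1),$$
and let these three functions vanish for $n\le0$. Put also
$$u_i(a)=\min\{n\ge0:\varphi_i(n)\ge a\},\qquad
\psi(n)=\begin{cases}0,&n\le7,\\2g(n)+3-n,&n\ge7.\end{cases}$$
Finally, we need the following data, depending on $j\in\{1,2,3,4\}$:
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
j&1&2&3&4\\\hline
\alpha_j&\frac{3\sqrt5-5}{10}&\frac{\sqrt{21}-1}{10}&\frac{\sqrt{21}+1}{10}&\frac{5+\sqrt5}{10}\\
\ell_j&5c&3c&2c&r\\
\theta_j&c&r-2c&2r-3c&5r-6c\\
n_j&5&3&2&1\\
\varepsilon_j&1&0&0&0
\end{array}$$
The interval $I_j=(\alpha_j,1-\alpha_{5-j})$ contains $j/5$. The total length of the four intervals is about $0.378$.

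\begin{theorem}\label{main}
Let $E$ be a Gieseker semistable sheaf on $X$ with invariants $r,c,m,x$, where $0<c\le r$.

\noindent(1.1) If $r=c$, then $m\ge0$. For $m=0$ we have $x\le r$. For $m>0$ we have $x\le g(N)$, where $N=m-u_1(c-1)$.

\noindent(1.2) If $r=c+1$, then $m\ge u_1(c)$ and $x\le g(N)$, where $N=m-u_1(c-1)$.

\noindent(1.3) If $c=1<r$, then $m\ge u_1(r-1)$ and $x\le g(N)$, where $N=m$.

\noindent(2.1) If $r=2c$, then $m\ge2c$, and if $r=2c+1$, then $m\ge2c+u_2(c)$. For $m=2c$ we have $x\le0$. For $m>2c$ we have in both cases
$$x\le\left\lfloor\tfrac12\bigl(m-3c+\psi(N)\bigr)\right\rfloor,\qquad N=m-2(c-1)-u_2(c-1).$$
(2.2) If $r=2c-1\ge3$, then $N=m-2(c-1)\ge u_2(c-1)$ and $x\le g(N)$.

\noindent(3) If $c/r\in I_j$, put $s=\max\{0,5c-jr\}$, $\bar t=s-\lceil s/c\rceil$ and $e=m-\ell_j$. Then $e\ge-s$ and
$$x\le\varepsilon_j(c-1)+\max_t\bigl\{g(n_j+e+t)-\lceil\theta_jt/s\rceil\bigr\}.$$
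Here $t$ runs over the integers with $\max\{0,-e\}\le t\le\max\{\bar t,-e\}$, and $\theta_jt/s$ means $0$ for $t=0$. These inequalities hold for all slope semistable sheaves.

\noindent(4.1) If $c=2$ and $6\le r\le8$, put $w=\lfloor r/2\rfloor+1$. Then $m\ge r$. We have $x\le g(m-w)$ for $m\le9$ and $x\le\max\{g(m-w),g(m-5)+1\}$ for $m\ge10$.

\noindent(4.2) If $(r,c)=(6,4)$ or $(7,5)$, then $m\ge r$ and $x\le g(m-6)$, except that $x\le-1$ for $(r,c,m)=(6,4,7)$.

For every permitted $m$ the bound on $x$ is attained by a slope semistable sheaf. This sheaf can be chosen Gieseker semistable, except possibly in case (3) when $s>0$ and $\gcd(r,c)>1$.
\end{theorem}

Items (1.1) and (2.1) settle, in every rank, the two slopes which occur in rank two. Also, the theorem gives the exact bound for Gieseker semistable sheaves of rank $r\le8$ with any $c_1$ and $c_2$.

For $r=2$ we recover the bounds of \cite[Theorem 1.1]{V26}, with two corrections. The term $-4c_2$ in item (1.5) of that theorem is a misprint, absent elsewhere in \cite{V26}. In item (2.4), where $c_1=0$ and $c_2=3$, the maximal $c_3$ is $2$ and not $0$. Indeed, let $\QQ$ be the tautological quotient bundle. The cokernel of a general map $\OO(-1)\to\QQ^\vee$ is reflexive, has no sections and has Chern classes $(0,3,2)$, so it is stable.

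Next we describe the extremal sheaves. Following \cite{V26}, let $\II_{L,H}$ and $\II_{C,H}$ be the ideal sheaves of a line and of a conic on a hyperplane section $H$, and let $\mathbb D=\mathbf R\mathcal Hom(-,\OO)[1]$. We consider twists $T$ of the sheaves
\begin{equation}\label{five}
\mathcal O_H,\quad\II_{L,H},\quad\II_{C,H},\quad\mathbb D(\II_{C,H}),\quad\mathbb D(\II_{L,H}).
\end{equation}
They have $m(T)\equiv0,1,2,3,4\pmod5$ respectively, and $m(T)$ determines the twist.

\begin{theorem}\label{structure}
Suppose that a Gieseker semistable sheaf $E$ attains the bound in one of the cases (1.1)--(3) of Theorem \ref{main}. In case (3) put $N=n_j+e+\bar t$, and assume that the maximum is attained only at $t=\bar t$, as happens for $s\le1$ and for $m\gg0$. If $N\ge12$, then there is an exact triple of sheaves
$$0\to E_0\to E\to T\to0,$$
where $T$ is a twist of one of the sheaves (\ref{five}) with $m(T)=N$. The Chern character of $E_0$ depends only on $r$ and $c$. In case (1.3) this holds for all $N\ge6$, and $E_0\cong\OO^{\oplus r}$.
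\end{theorem}

The last assertion extends \cite[Theorem 1.3]{V26} to every rank.

\begin{theorem}\label{moduli}
Let $m\ge6$ and $2\le r\le m+g(m)$. The moduli scheme of Gieseker semistable sheaves of rank $r$ with $c_1=1$, $c_2=m$ and maximal $c_3$ is a locally trivial $\mathrm{Gr}(r,m+g(m))$-fibration over the moduli space of the sheaves $T$ above with $m(T)=m$. It is smooth and rational, of dimension $r(m+g(m)-r)+6$.
\end{theorem}

We do not find the maximal $c_3$ for all pairs $(r,c)$. For the remaining pairs Corollary \ref{general} gives an explicit bound, which is not always exact.

The proofs take place in a single tilted heart $\cA=\Coh^0(X)$. We cut a sheaf into a subobject $F$ with $H^2(F(-1))=0$ and a quotient, whose Euler characteristic is bounded by an induction on $m$ independent of the rank. Since $x$ is then bounded for a sheaf and for its dual, we get lower bounds on $m$. Applied to $F$, they improve the bound on $x$ in turn.

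Several ingredients have earlier sources. Comparing $m$ with $c$ in $\cA$ amounts to the Brill--Noether stability of Li \cite{Li2}, where the cone of the evaluation map is used to bound sections. Bounding $\mathrm{ch}_2$ through a sheaf and its dual goes back to \cite{Li1,Sch23}. The construction of stable objects as extensions with adjacent Farey slopes is well known, see \cite{CH,LLPZ}.

Section \ref{notions} collects preliminaries. In Section \ref{bounds} we prove the inequalities of Theorem \ref{main} and deduce Theorem \ref{structure}. In Section \ref{existence} we construct the extremal sheaves and prove Theorem \ref{moduli}.

\smallskip
\textbf{Notation.}
\begin{center}
\begin{tabular}{rl}
$\mathbb C$&base field\\
$X$&smooth threefold $\mathrm{Gr}(2,5)\cap\mathbb P^6$, with $K_X=-2H$, $H^3=5$\\
$\UU,\QQ$&tautological subbundle and quotient bundle on $X$\\
$V_1,V_2,V_3,V_4$&$\OO(1),\ \UU^\vee,\ \QQ^\vee(1),\ \Omega_{\mathbb P^6}(2)|_X$\\
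$\HH^i(E),\ H^i(E)$&cohomology sheaves and hypercohomology of $E\in\mathrm D^b(X)$\\
$E^*$&the sheaf $E^\vee(1)$
\end{tabular}
\end{center}

\section{Basic Notions}\label{notions}

For $E\in\mathrm D^b(X)$ with $\mathrm{ch}_{\le2}(E)=r+cH+dH^2$ we put $m(E)=\frac52(c-2d)$ and $x(E)=\chi(E(-1))$, in agreement with (\ref{mx}). We call $(r,c,m,x)\in\mathbb Z^4$ the \emph{class} of $E$. We have $m(E(1))=m-5c$, and Riemann--Roch takes the form
\begin{equation}\label{euler}
\chi(E,E')=rr'+(r-c)(5c'-m')-m(r'+c')+rx'-r'x.
\end{equation}
In particular, $\chi(E)=x+r+5c-m$ and $\chi(E,\OO)=r-m-x$.

The bundles $V_1,\dots,V_4$ are slope stable, of classes $(1,1,0,1)$, $(2,1,2,0)$, $(3,2,3,0)$ and $(6,5,5,0)$. For $j\ge2$ stability follows from the fact that $V_j^*$ is globally generated, has $c=1$ and has no trivial quotient. Put $f_j=\ell_j-m$. Then
\begin{equation}\label{chiV}
\chi(V_j,E)=f_j(E)+r(V_j)x(E),\qquad j=2,3,4.
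\end{equation}

The slope is $\mu=c/r$. We say that a sheaf \emph{has slopes in} a set $J$ if it is torsion-free, possibly zero, and all its Harder--Narasimhan slopes lie in $J$. We use the following standard facts.

\begin{itemize}
\item[(a)] By Bogomolov's inequality, a sheaf with slopes in $[0,1]$ has $m\ge0$.
\item[(b)] A slope semistable reflexive sheaf with $c=d=0$ is an extension of stable bundles with vanishing Chern classes \cite[Theorem 2]{Sim}. These are flat. As $X$ is simply connected and $H^1(\OO)=0$, the sheaf is trivial. Hence a slope semistable torsion-free sheaf with $c=m=0$ has $x\le0$, with equality only if it is trivial.
\item[(c)] For torsion-free $E$ we have $m(E^*)=m(E^{\vee\vee})\le m(E)$. If $E$ is reflexive, then $\chi(E^\vee)-\chi(E,\OO)$ is the length of $\mathcal Ext^1(E,\OO)$, so
\begin{equation}\label{dual}
x(E)+x(E^*)\ge r(E)-m(E).
\end{equation}
\item[(d)] If $V$ is slope stable and reflexive and $W$ is a vector space, then the saturated subsheaves of $W\otimes V$ of slope $\mu(V)$ are of the form $W'\otimes V$.
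\end{itemize}

For $\beta\in\mathbb Z$ the heart $\Coh^\beta(X)$ consists of the complexes $E$ with cohomology in degrees $-1,0$, such that $\HH^{-1}(E)$ has slopes $\le\beta$ and $\HH^0(E)$ modulo torsion has slopes $>\beta$. It is a noetherian abelian category \cite[proof of Lemma 3.2.4]{BMT}. Unless stated otherwise, subobjects and quotients are taken in $\cA=\Coh^0(X)$.

On $\cA$ we have $c\ge0$. If $c(E)=0$, then $\HH^{-1}(E)$ is zero or slope semistable of slope $0$, and $\dim\HH^0(E)\le1$. Therefore
\begin{equation}\label{zero}
E\in\cA,\ c(E)=0\ \Longrightarrow\ m(E)\le0.
\end{equation}
Such an $E$ has no nonzero maps to $\OO(-1)[1]$, whose class is $(-1,1,5,1)$. So every nonzero subobject of $\OO(-1)[1]$ has $c=1$, and it has $m\ge5$ by (\ref{zero}) applied to the quotient. By Serre duality $H^2(E(-1))^\vee=\Hom(E,\OO(-1)[1])$.

Call $E\in\cA$ \emph{positive} if all its subobjects have $m\ge0$, and \emph{steep} if all its nonzero subobjects have $m>5c$. Let $E$ be a sheaf with slopes in $(0,\mu]$. A subobject $F$ of $E$ is a sheaf, and the kernel of the sheaf map $F\to E$ has slopes $\le0$. Hence $F$ has slopes in $(0,\mu]$, and a subsheaf of $F$ of slope $\mu$ injects into $E$. If $\mu\le1$, then $E$ is positive by (a).

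\begin{lemma}\label{cut}
Let $E$ be positive and $a>0$. The function $ac-m$ on the subobjects of $E$ has a maximum. It is attained at a subobject $Y$ such that all quotients of $Y$ have $m\le ac$ and all nonzero subobjects of $E/Y$ have $m>ac$.
\end{lemma}
\begin{proof}
The function takes finitely many nonnegative values. Take $Y$ maximal by inclusion among the subobjects where its maximum is attained.
\end{proof}

Lastly we record some properties of $g$. For $n\ge1$ we have $g(n+5)=g(n)+n$. So the differences $g(n+1)-g(n)$ equal $0,0,0,1,0$ for $n=1,\dots,5$, and grow by $1$ when $n$ grows by $5$. Thus $g$ and $\psi$ are nondecreasing, $g(n)\ge g(n-1)+2$ for $n\ge12$, and
\begin{equation}\label{gk}
k-1+g(n)\le g(n+2(k-1))\qquad(n\ge5,\ k\ge1).
\end{equation}
For $n\ge5$ we have $g(n+1)-g(n)\ge\frac{n-5}5\ge\frac{g(n)-1}n$, while $g(n)-1<0$ for $n\le4$. Hence $(g(n)-1)/n$ and $\varphi_i(n)/n$ are nondecreasing for $n\ge1$, and the $\varphi_i$ are superadditive. The function $g$ is superadditive too. Indeed, it vanishes for $n\le4$, and $g(a+b)\ge g(a)+g(b)-2+\lfloor ab/5\rfloor$ for $a,b\ge5$.

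\section{Bounds on the Third Chern Character}\label{bounds}

\subsection{Objects of arbitrary rank}

\begin{lemma}\label{steep}
Let $G\ne0$ be steep.
\begin{enumerate}
\item $\HH^{-1}(G)$ has slopes $<-1$.
\item $G(1)$ is a positive object of $\cA$, and its nonzero subobjects have $c>0$.
\item The cone $G'$ of $H^0(G)\otimes\OO\to G$ is steep, and $h^0(G)\le r(G)+c(G)-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $K$ be the first Harder--Narasimhan factor of $\HH^{-1}(G)$. Then $K[1]$ is a subobject of $G$, so $m(K(1))=m(K)-5c(K)<0$. As $\mu(K(1))\le1$, fact (a) gives $\mu(K(1))<0$.

(2) By (1) we have $G\in\Coh^{-1}(X)$. Let $F$ be a subobject of $G$ in this category. Let $F_2$ be the Harder--Narasimhan quotient of $\HH^0(F)$ with slopes in $(-1,0]$, and let $F_1$ be the kernel of $F\to F_2$ in $\Coh^{-1}(X)$. Both $F_1$ and $G/F_1$ lie in $\cA$, the latter because its $\HH^0$ is a quotient sheaf of $\HH^0(G)$. So $F_1$ is a subobject of $G$ in $\cA$, and $m(F_1(1))\ge0$. Also $m(F_2(1))\ge0$ by (a). Thus $G(1)$ is positive. If $c(F(1))=0$, then by (1) $F$ is a sheaf of dimension $\le1$. Then $F=F_1$, and $F=0$ by (\ref{zero}) and steepness.

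(3) Put $h=h^0(G)$. There is an exact triple $0\to G\to G'\to\OO^{\oplus h}[1]\to0$ in $\cA$. By (\ref{zero}) every subobject of $\OO^{\oplus h}[1]$ has $c=m=0$. So it suffices to show that a subobject $F\subset G'$ which embeds in $\OO^{\oplus h}[1]$ is zero. The sheaf $\HH^{-1}(F)$ is trivial by (d), and $\Hom(\OO[1],G')=0$ by construction. Hence $F$ is a sheaf of dimension $\le1$. Then $\Hom(F,\OO[1])=0$, so $F=0$. Finally, (2) gives $0<c(G'(1))=c(G)+r(G)-h$.
\end{proof}

\begin{proposition}\label{key}
A positive object $E$ has a subobject $F$ with $H^2(F(-1))=0$ and the following property. Put $k=c(E/F)$ and $n=m(E/F)-5(k-1)$. Then either $F=E$, or
\begin{equation}\label{keyineq}
k\ge1,\qquad n\ge5,\qquad x(E/F)\le k-1+g(n).
\end{equation}
In particular, $x(E)\le h^0(E(-1))+g(m(E))$.

Suppose moreover that $E$ is a sheaf, $F\ne E$ and $x(E/F)=k-1+g(n)$. If $n\ge11$, or if $k=1$ and $n\ge6$, then $E$ has a pure quotient sheaf of class $(0,1,n,g(n))$.
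\end{proposition}
\begin{proof}
The bound on $x(E)$ follows from the first assertion, since $x(F)\le h^0(F(-1))\le h^0(E(-1))$ and, by (\ref{gk}), $k-1+g(n)\le g(m(E/F))\le g(m(E))$. We prove the first assertion by induction on $m(E)$.

Take $Y$ from Lemma \ref{cut} with $a=5$. Then $G=E/Y$ is steep. If $G\ne0$, then $c(G)\ge1$, and $M=m(G)-5c(G)$ satisfies $1\le M<m(E)$. The induction hypothesis for $G(1)$ gives $\chi(G)\le h^0(G)+g(M)$. By Lemma \ref{steep}(3),
\begin{equation}\label{xG}
x(G)=\chi(G)-r(G)+M\le c(G)-1+g(M+5).
\end{equation}

If $H^2(Y(-1))\ne0$, let $I$ be the image of a nonzero map $Y\to\OO(-1)[1]$. Then $c(I)=1$ and $m(I)\ge5$. Since $I$ is a quotient of $Y$, we get $m(I)=5$. The cokernel of $I\to\OO(-1)[1]$ is $K[1]$, where $K$ is zero or a sheaf as in (b). So $x(I)=1+x(K)\le1$. The kernel of $Y\to I$ again maximizes $5c-m$ among the subobjects of $E$, and has smaller $c$. Hence we may repeat this step. After $p\ge0$ steps we reach $F\subset Y$ with
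$$H^2(F(-1))=0,\qquad c(Y/F)=p,\qquad m(Y/F)=5p,\qquad x(Y/F)\le p.$$
Now $k=p+c(G)$. We have $n=5$ if $G=0$, and $n=M+5$ otherwise. Together with (\ref{xG}) this proves (\ref{keyineq}) when $F\ne E$.

Under the last assumptions $G\ne0$ and (\ref{xG}) is an equality. So $h^0(G)=r(G)+c(G)-1$, and the cone $G'$ has rank $1-c(G)$. We claim that $c(G)=1$. This is clear for $k=1$. If $n\ge11$, then $G'(1)$ has $c=1$ and $m=M\ge6$, so it is steep by Lemma \ref{steep}(2) and (\ref{zero}). Lemma \ref{steep}(3) for $G'(1)$ gives $r(G')\ge0$, and the claim follows.

So $G'$ has class $(0,1,n,g(n))$. It is a sheaf, since otherwise $c(G')\ge2$ by Lemma \ref{steep}(1). It is pure because it is steep. The map $E\to G'$ has cokernel $H^0(G)\otimes\OO[1]$ in $\cA$, so it is a surjection of sheaves.
\end{proof}

From now on $F,k,n$ denote the data of Proposition \ref{key} for the sheaf $E$ under consideration, with $k=0$ when $F=E$. Note that $m(F)\le m(E)-5k$, and that $x(F)\le0$ if $H^0(E(-1))=0$.

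Put $\lambda(\mu)=\min\{5,\,1/\mu,\,5(1-\mu)/\mu\}$. This function is nonincreasing on $(0,1]$, and $\mu\lambda(\mu)$ is invariant under $\mu\mapsto1-\mu$.

\begin{lemma}\label{basic}
If $E$ has slopes in $(0,\mu]$, where $\mu\le1$, then $m\ge\lambda(\mu)c$.
\end{lemma}
\begin{proof}
We use induction on $m$. Passing to the double duals of the slope stable factors, we may assume by (a) and (c) that $E$ is reflexive and slope stable, of slope $\mu<1$. If $k\ge1$, then $m\ge\lambda(\mu)(c-k)+5k\ge\lambda(\mu)c$. By symmetry we are also done if $k\ge1$ for $E^*$. Otherwise $x(E)\le0$ and $x(E^*)\le0$, and (\ref{dual}) gives $m\ge r$.
\end{proof}

Applying the lemma to $F$, we get a bound for every nonintegral slope.

\begin{corollary}\label{general}
Let $E$ be slope semistable with $0<\mu<1$, and put $N_k=m-\lceil\lambda(\mu)(c-k)\rceil-5(k-1)$. Then either $x\le0$, or $x\le k-1+g(N_k)$ for some $1\le k\le c$ with $N_k\ge5$.\qed
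\end{corollary}

\subsection{Slopes in the four intervals}

\begin{lemma}\label{vanish}
If a sheaf $A$ has positive slopes and $H^2(A(-1))=0$, then $\Ext^2(V_j,A)=0$ for $j=2,3,4$.
\end{lemma}
\begin{proof}
The bundle $V_j^*$ is a quotient of a trivial bundle with kernel $K=\QQ^\vee$, $\UU$ or $\OO(-1)$. So $\Ext^2(V_j,A)$ embeds in $H^3(K\otimes A(-1))=\Hom(A,K^\vee(-1))^\vee$. This vanishes, as $K^\vee(-1)$ is stable of slope $\le0$.
\end{proof}

\begin{lemma}\label{quadric}
Let $j\in\{2,3,4\}$, $V=V_j$ and $j/5\le\mu<\mu(V)$. If a sheaf $A$ has slopes in $(0,\mu]$ and $H^2(A(-1))=0$, then
$$\bigl(c(V)-\mu r(V)\bigr)f_j(A)\le-(5\mu-j)\,x(A).$$
\end{lemma}
\begin{proof}
Put $\sigma=\mu(V)$, $\gamma=c(V)-\mu r(V)$ and $q=h^1(A(-1))=-x(A)$. Note that $m(V)=\lambda(\sigma)c(V)$ and $1-\mu-(5-j)\gamma=5\mu-j$. The universal extension
$$0\to A\to\widetilde A\to\OO(1)^{\oplus q}\to0$$
has slopes in $(0,1]$, and all cohomology of $\widetilde A(-1)$ vanishes. Take $Y\subset\widetilde A$ from Lemma \ref{cut} with $a=\lambda(\sigma)$, and put $Z=\widetilde A/Y$.

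First we show that $f_j(Z)\le0$. Since $\lambda(\sigma)<5$, there are no nonzero maps $Y\to\OO(-1)[1]$. Also $H^0(Y(-1))=0$. So $x(Y)\le0$ and $x(Z)\ge0$. By Lemma \ref{basic}, applied to the subobjects of $V$, all quotients of $V$ have $m\le\lambda(\sigma)c$. Hence $\Hom(V,Z)=0$. Moreover $\Ext^2(V,\widetilde A)=0$ by Lemma \ref{vanish}, and $\Ext^3(V,Y)=\Hom(Y,V(-2))^\vee=0$. Hence $\Ext^2(V,Z)=0$. Thus $f_j(Z)\le\chi(V,Z)\le0$ by (\ref{chiV}).

The last Harder--Narasimhan factor of $Y$ has $m\le\lambda(\sigma)c$. By Lemma \ref{basic}, $Y$ therefore has slopes in $[\sigma,1]$. By the same lemma, a factor of $Y$ of slope $\tau$ satisfies
$$f_j/r\le\ell_j(1,\tau)-\min\{1,5-5\tau\}\le(\tau-\mu)/\gamma.$$
To see the second inequality, note that its left side is convex in $\tau$. It is an equality at $\tau=\sigma$, and at $\tau=1$ it says that $5\mu\ge j$. Summing over the factors, we get $\gamma f_j(Y)\le c(Y)-\mu r(Y)$.

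Finally, $Y$ is filtered by a sheaf with slopes $\le0$, a subsheaf of $A$ and a subsheaf of $\OO(1)^{\oplus q}$. So $c(Y)-\mu r(Y)\le(1-\mu)q$. Since $f_j(A)+(5-j)q=f_j(\widetilde A)\le f_j(Y)$, the lemma follows.
\end{proof}

\begin{corollary}\label{lines}
If $j\in\{1,2,3\}$ and $E$ has slopes in $(0,j/5]$, then $m\ge\ell_j$. If $j\in\{2,3,4\}$ and $E$ has slopes in $[j/5,1)$, then $f_j(E)\le5c-jr$.
\end{corollary}
\begin{proof}
For $j=1$ the first claim is Lemma \ref{basic}. For $j=2,3$, Lemma \ref{quadric} with $\mu=j/5$ gives $f_j(F)\le0$, and $f_j(E/F)\le3k-5k\le0$. The second claim is the first one for the index $5-j$, applied to the duals $(-)^*$ of the Harder--Narasimhan factors.
\end{proof}

\begin{proposition}\label{intervals}
The inequalities of Theorem \ref{main}(3) hold for every slope semistable sheaf whose slope $\mu$ lies in $(0,\frac12)$ if $j\le2$, in $(0,\frac23)$ if $j=3$, and in $(\frac12,\frac56)$ if $j=4$.
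\end{proposition}
\begin{proof}
Put $t=\max\{0,f_j(F)\}$. We claim that
\begin{equation}\label{t}
t\le s(c-k)/c.
\end{equation}
For $j=1$ this is Lemma \ref{basic}. For $j\ge2$ let $F^+\subset F$ be the Harder--Narasimhan subsheaf with slopes $>j/5$. As $H^3(F^+(-1))=0$, Lemma \ref{quadric} with $\mu=j/5$ applies to $F/F^+$ and gives $f_j(F/F^+)\le0$. By Corollary \ref{lines}, $f_j(F^+)\le5c(F^+)-jr(F^+)\le s\,c(F^+)/c$. This proves (\ref{t}).

If $k=0$, then $t=\max\{0,-e\}\le s$. If $k\ge1$, then $t\le\bar t$ and
$$5\le n=e+f_j(F)+\ell_j(E/F)-5(k-1).$$
Here $\ell_j(E/F)=n_jk$ for $j\le3$, while $\ell_4(E/F)=r-r(F)\le k/\mu<2k$. So
\begin{equation}\label{n}
n\le n_1+e+t\quad(j=1),\qquad n\le n_j+e+t-2(k-1)\quad(j\ge2),
\end{equation}
and in particular $t\ge-e$. In all cases $e\ge-s$, and $t$ lies in the stated range.

For $j=1$ we have $x(F)\le0$, and $k\le c-\lceil ct/s\rceil$ by (\ref{t}). For $j\ge2$, Lemma \ref{quadric} gives $x(F)\le-\lceil\theta_jt/s\rceil$. If $k\ge1$, the bound on $x$ now follows from (\ref{keyineq}), (\ref{n}) and (\ref{gk}). If $k=0$, it follows from $g(n_j+e+t)\ge\varepsilon_j$.
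\end{proof}

\subsection{Integral and half-integral slopes}
Put $\nu_1=m$ and $\nu_2=m-2c$, so that $\nu_i(V_i)=0$. Put also $y(E)=\chi(\UU^\vee,E)=2x+3c-m$. The bound in (2.1) for $m>2c$ says that $y\le\psi(N)$.

\begin{lemma}\label{rank}
If $E$ has slopes in $(0,1)$, then $r\le m+g(m)$. If $i\in\{1,2\}$ and $E$ has slopes in $(0,1/i)$, then $c\le\varphi_i(\nu_i(E))$.
\end{lemma}
\begin{proof}
We use induction on $m$. By Lemma \ref{basic}, $\nu_i\ge1$ for nonzero sheaves with slopes in $(0,1/i)$. By superadditivity we may assume that $E$ is reflexive and slope stable.

For the first claim we may assume $\mu\ge\frac12$, replacing $E$ by $E^*$ if necessary. If $k=0$, then $r-m\le x(E^*)\le g(m)$ by (\ref{dual}) and Proposition \ref{key}. If $k\ge1$, then
$$r-2k\le(c-k)/\mu\le r(F)\le m-5k+g(m).$$
This proves the first claim, and with it the case $i=1$ of the second.

Let $i=2$ and $\nu=\nu_2(E)$. If $\mu\le\frac25$, then $c\le\nu\le\varphi_2(\nu)$ by Corollary \ref{lines}. If $k\ge1$, then $c-k\le\varphi_2(\nu-3k)\le\varphi_2(\nu)-3k$. So let $k=0$ and $\mu>\frac25$. Lemma \ref{vanish} gives $y(E)\le0$, that is, $2x\le\nu-c$. Proposition \ref{intervals} with $j=3$ gives $x(E^*)\le g(2+m-2(r-c))\le g(\nu)$. Since $r-m\ge1-\nu$, inequality (\ref{dual}) yields $2(1-\nu)\le\nu-c+2g(\nu)$, as required.
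\end{proof}

\begin{proposition}\label{integral}
Let $i\in\{1,2\}$, and let $E$ be Gieseker semistable with $0<\mu\le1/i$ and $\nu_i(E)>0$. Put $N=m-2(i-1)(c-1)-u_i(c-1)$. Then $x\le g(N)$ if $i=1$, and $y\le\psi(N)$ if $i=2$.
\end{proposition}
\begin{proof}
Write $\nu,\varphi$ for $\nu_i,\varphi_i$. By Gieseker semistability, a subsheaf of $E$ of slope $1/i$ has $\nu/c\ge\nu(E)/c(E)>0$. Thus $\Hom(V_i,E)=0$, so $\Hom(V_i,F)=0$. Using Lemma \ref{vanish} when $i=2$, we get $\chi(V_i,F)\le0$. So we may assume that $k\ge1$.

We claim that $c-k\le\varphi(\nu(F))$. Let $F'\subset F$ be the largest subsheaf of slope $1/i$, or zero if there is none, and let $F''=F/F'$. If $F'=0$, the claim is Lemma \ref{rank}. Otherwise put $\sigma=\varphi(\nu(F))/\nu(F)$. The same lemma gives $c(F'')\le\sigma\nu(F'')$. As $F'$ is a subsheaf of $E$ and $\nu(E/F)\ge3k$, semistability gives
$$\frac{c(F')}{\nu(F')}\le\frac{c(F'')+k}{\nu(F'')+\nu(E/F)}\le\max\{\sigma,\tfrac13\}.$$
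If $\sigma<\frac13$, then $\nu(F)\ge\nu(F')\ge3$, whence $\sigma\ge\frac23$, which is absurd. So $c(F')\le\sigma\nu(F')$, and the claim follows.

Since $\varphi(a+2)>\varphi(a)$ for $a\ge0$, we obtain $\nu(F)+2(k-1)\ge u_i(c-1)$. Equivalently,
\begin{equation}\label{nN}
n\le N-(5-2i)(k-1).
\end{equation}
For $i=1$ we conclude by (\ref{keyineq}) and (\ref{gk}). For $i=2$, (\ref{keyineq}) gives $y(E/F)\le2g(n)+3-n\le\psi(N)$.
\end{proof}

\subsection{Proofs of the bounds}

\begin{proof}[Proof of the inequalities in Theorem \ref{main}]
In (1.1)--(2.2) the bounds on $m$ follow from Lemmas \ref{basic} and \ref{rank}, the latter applied to $E^*$ in case (2.2). The bounds on $x$ follow from Proposition \ref{integral}, with three exceptions.
\begin{itemize}
\item For $m=0$ in (1.1), fact (b) gives $E^{\vee\vee}\cong\OO(1)^{\oplus r}$.
\item For $m=2c$ in (2.1), and for $c\ge3$ in (2.2), we use Proposition \ref{intervals} with $j=3$.
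\item For $c=2$, case (2.2) coincides with (1.2).
\end{itemize}
Case (3) is Proposition \ref{intervals}. In (4.1) and (4.2), Lemma \ref{basic} gives $m\ge r$. If $k=0$, then $x\le0$.

Consider (4.1) with $k\ge1$. If $k=2$, then $F=0$, $m\ge10$ and $x\le1+g(m-5)$. If $k=1$, then $F$ is slope stable with $c(F)=1$ and $r(F)\ge r/2$. When $r(F)\ge w$, Lemma \ref{basic} gives $m(F)\ge w$. When $r(F)=r/2$, semistability gives $2m(F)\ge m\ge m(F)+5$, so again $m(F)\ge w$. Hence $x\le g(m-w)$.

In (4.2) with $k\ge1$ we have $m(F)\ge8-2k$. For $(7,5)$ this follows from Lemma \ref{basic}. For $(6,4)$, a Harder--Narasimhan factor $F'$ of $F$ of slope $\frac23$ has $c(F')=2$, and $m(F')\ge5$ as above. The other factors have slope $\le\frac35$, since $c(F)\le3$, so Corollary \ref{lines} applies to them. In both cases it follows that $m\ge11$ and $x\le g(m-6)$. Finally, let $(r,c,m)=(6,4,7)$. Then $k=0$, and $\Hom(V_3,E)=0$ by semistability. Lemma \ref{vanish} gives $1+3x=\chi(V_3,E)\le0$.
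\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $N\ge12$. Then $g(N-1)\le g(N)-2$ and $\psi(N-1)\le\psi(N)-3$. In case (2.1) an extremal sheaf has $y\ge\psi(N)-1$. Hence in the proofs of Propositions \ref{intervals} and \ref{integral} the bound can be attained only if $k\ge1$, $n=N$ and $x(E/F)=k-1+g(n)$; see (\ref{n}) and (\ref{nN}). In case (1.3) with $N\ge6$ we have $x>0$, so $k=1$, $F=0$ and $n=N$.

Proposition \ref{key} now gives a pure quotient sheaf $T$ of class $(0,1,N,g(N))$. By \cite[Lemmas 3.3--3.7]{V26}, the pure sheaves of such a class are precisely the twists of the sheaves (\ref{five}) with $m=N$. Subtracting this class from that of $E$, we get a class independent of $m$. In case (1.3) the kernel $E_0$ is slope semistable of class $(r,0,0,0)$, so it is trivial by (b).
\end{proof}

\section{Existence and Moduli of Semistable Sheaves}\label{existence}

In view of Section \ref{bounds}, it is enough to construct sheaves whose invariant $x$ is at least the claimed maximum.

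\subsection{Three constructions}
A general hyperplane section $S\subset X$ is the blow-up of $\mathbb P^2$ in four points. In the usual basis $l,e_1,\dots,e_4$ of its Picard group put
$$D_1=e_1,\quad D_2=l-e_1,\quad D_3=l,\quad D_4=2l-e_1-e_2,\quad D_5=H,\quad D_{N+5}=D_N+H.$$
By adjunction $D_N$ has degree $N$ and genus $g(N)$. For $N\ge2$ it is base point free, and for $N\ge3$ it is also big. So for every $N\ge1$ a general $\Gamma_N\in|D_N|$ is smooth and connected. The sheaf $\II_{\Gamma_N}(1)$ has class $(1,1,N,g(N))$.

\begin{lemma}\label{kernel}
Let $V$ be slope stable and reflexive, and locally free along a smooth connected curve $\Gamma$. Let $\LL$ be a line bundle on $\Gamma$, and let $W\subset\Hom(V,\LL)$ have dimension $a\ge1$. Then $E=\ker(W\otimes V\to\LL)$ is Gieseker semistable, $m(E)=a\,m(V)+\deg\Gamma$, and $x(E)\ge a\,x(V)-x(\LL)$.
\end{lemma}
\begin{proof}
For $0\ne W'\subset W$ the image of $W'\otimes V$ has finite colength in $\LL$. This gives the invariants of $E$. By (d), a saturated subsheaf of $E$ of the same slope is $E\cap(W'\otimes V)$. It has $m=m(V)\dim W'+\deg\Gamma$, so its ratio $m/r$ exceeds that of $E$ unless $W'=W$.
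\end{proof}

\begin{lemma}\label{ext}
Let $r_0>0$ and $c_0$ be coprime integers, and put $\delta=r_0c-c_0r$. Let $A,B$ be slope stable sheaves with slopes in $[0,1]$. Assume that $A$ is reflexive, $\delta(A)=-1$, $\delta(B)=1$ and $r(B)<r_0$. Then any nonsplit extension $0\to A\to E\to B\to0$ is slope semistable. If $E'\subset E$ has slope $c_0/r_0$, then $A'=E'\cap A$ is slope semistable, $\delta(A')=-1$, and $m(E')\ge m(A')+m(B)$. A nonsplit extension exists if $\chi(B,A)<0$.
\end{lemma}
\begin{proof}
Let $0\ne E'\subset E$ have $\delta(E')\ge0$, and let $B'$ be its image in $B$. By stability $\delta(B')\le1$, with equality only if $\dim B/B'\le1$. Suppose that $A'=0$. As $r(B')<r_0$, we have $\delta(B')\ne0$, so $\delta(B')=1$. The extension splits over $B'$, and $\Ext^1(B/B',A)=0$ since $A$ is reflexive. So it splits, a contradiction.

Thus $A'\ne0$. Each Harder--Narasimhan factor of $A'$ has $\delta\le-1$. Hence there is only one factor, $\delta(A')=-1$, $\delta(B')=1$ and $\delta(E')=0$. Moreover $m(B')\ge m(B)$. The last assertion follows from $\Ext^3(B,A)=\Hom(A,B(-2))^\vee=0$.
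\end{proof}

If $c(B)r(A)-c(A)r(B)=1$, the lemma applies with $r_0=r(E)$, and $E$ is slope stable. Say that a class \emph{dominates} another one if they have the same $r$ and $c$, and its $m$ and $x$ are not smaller. By (\ref{euler}), $\chi(B,A)$ strictly decreases when the class of $B$ is replaced by a different class dominating it.

The third construction is that of Serre. Let $i\in\{1,2\}$, $\Gamma=\Gamma_N$ and $0\le a\le\varphi_i(N)$. Since $H^1(V_i^\vee)=H^2(V_i^\vee)=0$, we have
$$\Ext^1(\II_\Gamma(1),V_i^*)=\Hom(V_i,\omega_\Gamma(2)),\qquad\chi(V_i,\omega_\Gamma(2))=\varphi_i(N).$$
Choose an effective divisor $Z$ on $\Gamma$ such that $\LL=\omega_\Gamma(2)(-Z)$ satisfies $a\le\chi(V_i,\LL)\le a+i-1$. An $a$-dimensional subspace of $\Hom(V_i,\LL)$ defines an extension
$$0\to(V_i^*)^{\oplus a}\to\Sigma_i(a,N)\to\II_\Gamma(1)\to0.$$
It is built from $a$ successive nonsplit extensions by $V_i^*$, so it is slope stable by Lemma \ref{ext}. It has $x=g(N)$. For $a\ge1$ it has homological dimension $\le1$ and finitely many singular points, so it is reflexive.

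The sheaf $P_i(a,N)=\Sigma_i(a,N)^*$ fits in an exact sequence
\begin{equation}\label{P}
0\to\OO\to P_i(a,N)\to V_i^{\oplus a}\to\LL.
\end{equation}
For $a\ge1$ it is reflexive and slope stable, with $r=ia+1$, $c=a$, $\nu_i=N$ and $\chi(V_i,P_i(a,N))\ge1-i$. We write $E_{r,N}=\Sigma_1(r-1,N)$. This sheaf has class $(r,1,N,g(N))$ and exists for $r\le N+g(N)$.

\subsection{Cases (1.1)--(2.2)}
The sheaves $E_{r,m}$ and $\Sigma_2(c-1,N)$ attain the bounds (1.3) and (2.2).

In (1.1) we take $\OO(1)^{\oplus r}$ if $m=0$, and $\II_{\Gamma_m}(1)$ if $r=1$ and $m>0$. Otherwise we apply Lemma \ref{kernel} with $V=\OO(1)$ and $a=r$. For $N\le4$ any $\LL$ on $\Gamma_m$ with $x(\LL)=r$ will do. For $N\ge5$ put $u=u_1(r-1)\ge2$ and take a smooth connected $\Gamma\in|D_u+D_N|$. From
$$0\to\mathcal O_S(-D_N)\to\mathcal O_S(D_u)\to\mathcal O_\Gamma(D_u)\to0$$
we get $h^0(\mathcal O_\Gamma(D_u))\ge u+g(u)\ge r$ and $\chi(\mathcal O_\Gamma(D_u))=u+g(u)-g(N)$. Subtracting $u+g(u)-r$ points gives a line bundle $\LL(-1)$ with $h^0\ge r$ and $\chi=r-g(N)$, as required.

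In the remaining cases let $i=1$ for (1.2) and $i=2$ for (2.1). Put $u=u_i(c-1)$ and $P=P_i(c-1,u)$, where $P=\OO$ if $c=1$. Since $u_i(a)-u_i(a-1)\le2$ for $a\ge1$, Proposition \ref{integral} gives $\chi(V_i,P)\le0$. For $i=2$ this implies $x(P)\le0$ as well, because $u\le c-1$. By (\ref{euler}), $\chi(E_{1,N},P)<0$ for $N\ge2$. For $i=2$ and $N\ge3$ we also have $\chi(E_{2,N},P)<\chi(\UU^\vee,P)\le0$.

Let $r=ic+1$. The sheaf $P_i(c,m-2(i-1)c)$ attains the bound if $i=1$ and $N\le4$, or if $i=2$ and $N\le7$. For larger $N$ the bound is attained by a nonsplit extension of $E_{i,N}$ by $P$.

Let $r=2c$, and write $\nu=\nu_2$. For $m=2c$ take $(\UU^\vee)^{\oplus c}$. For $m>2c$ and $N\le7$ apply Lemma \ref{kernel} with $V=\UU^\vee$, $a=c$, and a line bundle $\LL$ on $\Gamma_{m-2c}$ with $y(\LL)\in\{c,c+1\}$. This gives $y\ge-1$.

It remains to treat $r=2c$ and $N\ge8$. By (1.3) we may assume $c\ge2$. A nonsplit extension $E$ of $E_{1,N}$ by $P$ is slope semistable and has $y\ge\psi(N)-1$. We check that it is Gieseker semistable. Put $b=N-2\ge6$, so that $\nu(E)=u+b$. Let $E'\subsetneq E$ be saturated of slope $\frac12$, and put $P'=E'\cap P$ and $u'=\nu(P')\ge0$. Lemmas \ref{ext} and \ref{rank} give
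$$\nu(E')\ge u'+b,\qquad c(E')\le\varphi_2(u')+1.$$
We must show that $\nu(E')/c(E')>\nu(E)/c$. This is clear if $u'\ge u$, so let $u'<u$.

We claim that $u'\le2$. Suppose first that $P'$ contains the subsheaf $\OO$ of (\ref{P}). Then $P'=\OO$, since otherwise $u'=u$ by the proof of Lemma \ref{kernel}. Suppose that it does not, and put $R=P/P'$. Then $R^*\subset\Sigma_2(c-1,u)$ is slope semistable of slope $\frac12$, and maps nontrivially to $\II_{\Gamma_u}(1)$. The image has $c=1$, hence $\nu\ge u-2$. The kernel has $r-2c=1$ and slopes $\le\frac12$, hence slopes in $[0,\frac12]$, hence $\nu\ge0$. So $u-u'=\nu(R)\ge\nu(R^*)\ge u-2$, and the claim follows.

For $u'=0,1,2$ the ratio $\nu(E')/c(E')$ is at least $b$, $\frac{b+1}2$, $\frac{b+2}5$ respectively. On the other hand $c\ge\varphi_2(u-1)+2\ge3u-3$. So for $u=1$, $u=2$, $u\ge3$ the ratio $\nu(E)/c$ is at most $\frac{b+1}2$, $\frac{b+2}3$, $\frac{b+3}6$ respectively. As $u'<u$ and $b\ge6$, the required inequality holds.

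\subsection{Case (3)}
Fix $j$ and write $\theta=\theta_j$. For $v=(r,c)$ and $e\ge0$ define the classes
\begin{gather*}
\mathbf a(v)=(r,c,\ell_j,\varepsilon_jc),\qquad\mathbf b(v)=\mathbf a(v)-(0,0,5c-jr,\theta),\\
\mathbf g(e)=(0,0,e,g(n_j+e)-g(n_j)).
\end{gather*}
Let $v',v''$ have positive ranks and slopes $0<\mu'<\mu''\le1$. Then
\begin{align}
\chi(\mathbf a(v''),\mathbf a(v'))&<0\quad\text{if }\mu''>\alpha_j,\label{aa}\\
\chi(\mathbf b(v''),\mathbf b(v'))&<0\quad\text{if }\mu'<1-\alpha_{5-j}\text{ and }\mu''<1.\label{bb}
\end{align}
Indeed, by (\ref{euler}) the left side of (\ref{aa}) is $r'r''(\kappa+\mu'(j-5\mu''))$. Here $\kappa$ equals $1-6\mu''$, $1-3\mu''$, $1-2\mu''$, $\mu''-1$ for $j=1,2,3,4$. The bracket is linear in $\mu'$ and nonpositive at $\mu'=0$. At $\mu'=\mu''$ it is a concave quadratic function of $\mu''$ with largest root $\alpha_j$. This proves (\ref{aa}). The involution $(r,c,m,x)\mapsto(r,r-c,m,r-m-x)$ transposes $\chi$, and takes the classes $\mathbf b$ for $j$ to the classes $\mathbf a$ for $5-j$. So (\ref{bb}) follows.

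A primitive vector $v$ with positive coordinates is uniquely the sum of its \emph{parents} $v',v''\in\mathbb Z_{\ge0}^2$, which satisfy $c''r'-c'r''=1$. We call $[\mu(v'),\mu(v'')]$ the Farey interval of $v$. It is contained in the Farey interval of each parent with positive coordinates.

\begin{lemma}\label{left}
Let $v$ be primitive with $0<c\le r$, and assume that its Farey interval meets $(\alpha_j,j/5]$. For every $e\ge0$ there is a slope stable sheaf of class $\mathbf a(v)+\mathbf g(e)$. It can be chosen reflexive if $e=0$ and $\mu(v)\le j/5$.
\end{lemma}
\begin{proof}
We use induction on $c$. If $c=1$, then $r$ is at most $6,3,2,2$ for $j=1,2,3,4$. We take $E_{r,n_j+e}$ for $j\le3$, and a subsheaf of colength $g(r+e)-g(1+e)$ in $E_{r,r+e}$ for $j=4$.

If $c\ge2$, both parents satisfy the hypothesis. Take a reflexive $A$ of class $\mathbf a(v')$, and $B$ of class $\mathbf a(v'')+\mathbf g(e)$. Then $\chi(B,A)<0$ by (\ref{aa}), and Lemma \ref{ext} gives the sheaf. If $e=0$ and $\mu(v)\le j/5$, it attains both bounds of Proposition \ref{intervals}; note that $\mu(v)>\frac12$ for $j=4$. So it equals its double dual.
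\end{proof}

Now let $s=0$ in Theorem \ref{main}(3). Write $(r,c)=hv_0$ with $v_0$ primitive, and let $v',v''$ be the parents of $v_0$. For $h=1$ we use Lemma \ref{left}. For $e=0$ we take $h$ copies of a stable sheaf of class $\mathbf a(v_0)$.

Let $h\ge2$ and $e>0$. Lemma \ref{left} provides a reflexive $A$ of class $\mathbf a(v'+(h-1)v_0)$, and $B$ of class $\mathbf a(v'')+\mathbf g(e)$. By (\ref{aa}) and Lemma \ref{ext} there is a slope semistable extension $E$ of $B$ by $A$. For a subsheaf $E'$ of the same slope, the slope of $E'\cap A$ lies in $[\mu(v'),j/5]$, and $\mu(v')\ge\frac12$ if $j=4$. So $f_j(E'\cap A)\le0$ by (a), Lemma \ref{basic} and Corollary \ref{lines}. Therefore $m(E')-\ell_j(E')\ge e=m(E)-\ell_j(E)$. If $r(E')<r$, this gives $m(E')/r(E')>m/r$. Hence $E$ is Gieseker semistable.

For $s>0$ we need one more sheaf. Put $z=(5,j)$.

\begin{lemma}\label{corner}
There is a reflexive slope stable sheaf of class $\mathbf b(z)$.
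\end{lemma}
\begin{proof}
For $j=1$ apply the Serre construction with $i=1$ and $a=4$ to a smooth rational quintic in $|2l-e_1|$. For $j=2,3,4$ let $K$ be the cokernel of a general map
$$\OO\to(\UU^\vee)^{\oplus3},\qquad\OO\to\QQ^{\oplus2},\qquad\OO(-1)\to\OO^{\oplus6},$$
and let $V=\UU^\vee,\QQ,\OO$ respectively. By global generation $K$ is locally free, so $K^*$ has class $\mathbf b(z)$. The largest fraction below $\mu(K)$ with denominator at most $4$ is $\mu(V)$. So a destabilizing torsion-free quotient of $K$ would have slope $\mu(V)$, and by (d) it would be a sum of copies of $V$. But $\Hom(K,V)=0$, since the components of the map are linearly independent.
\end{proof}

Let $\sigma_1=\frac13$, and $\sigma_j=\mu(V_j)$ for $j\ge2$. For $v$ with $s=5c-jr>0$ call a pair of integers $(t,p)$ \emph{admissible} if $0\le t\le s$, $p\ge0$, and either $p=0$ or $t\le s-\lceil s/c\rceil$.

\begin{lemma}\label{right}
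Let $v$ be primitive with $j/5<\mu(v)\le\sigma_j$ and $\mu(v')<1-\alpha_{5-j}$. For every admissible $(t,p)$ there is a slope stable sheaf $E(v,t,p)$ of class
$$\mathbf a(v)-(0,0,t,\lceil\theta t/s\rceil)+\mathbf g(p),$$
which is reflexive if $p=0$.
\end{lemma}
\begin{proof}
We use induction on the rank. For $j=1$ the base cases are $v=(4,1)$ and $v=(3,1)$, where we take $E_{r,5-t+p}$. For $j\ge2$ the base case is $\mu(v)=\sigma_j$, where $s=1$ and $\theta=0$. For $t=1$ we take $V_j$. For $t=0$ we take the extremal sheaves constructed in case (1.2); for $p=0$ these are the reflexive sheaves $P_1(c,m)$.

For any other $v$ both parents have slopes in $[j/5,\sigma_j]$. They satisfy the hypothesis, except that $v'$ may equal $z$. Let $s',\theta'$ and $s'',\theta''$ be their invariants. We have $\theta's''-\theta''s'=1$ and $\theta''\ge0$. Also $\lceil s/c\rceil=\lceil s''/c''\rceil$, since $s/c=5-j/\mu$ can be an integer only in the base cases.

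If $t\le s'$, put $A=E(v',t,0)$ and $B=E(v'',0,p)$. If $t>s'$, put $A=E(v',s',0)$, which has class $\mathbf b(v')$, and $B=E(v'',t-s',p)$. When $v'=z$, take instead a reflexive stable $A$ of class $\mathbf a(z)$ or $\mathbf b(z)$ respectively, from Lemma \ref{left} or Lemma \ref{corner}.

The classes of $A$ and $B$ add up to the required one. Indeed, $\theta$ and $s$ are coprime. For $0<t\le s'$ we have $0<\theta't/s'-\theta t/s\le1/s$, so the two fractions have the same ceiling. For $t>s'$ put $q=s-t<s''$. Then $0\le\theta q/s-\theta''q/s''<1/s$, so these two fractions have the same floor. Hence $\lceil\theta t/s\rceil=\theta'+\lceil\theta''(t-s')/s''\rceil$.

The class of $B$ dominates $\mathbf b(v'')$, so $\chi(B,\mathbf b(v'))<0$ by (\ref{bb}). If $t\le s'$, it also dominates $\mathbf a(v'')$, so $\chi(B,\mathbf a(v'))<0$ by (\ref{aa}). In that case the class of $A$ is a convex combination of $\mathbf a(v')$ and $\mathbf b(v')$, minus $(0,0,0,\eta)$ for some $\eta\ge0$. So $\chi(B,A)<0$ in both cases, and Lemma \ref{ext} applies. An extension of reflexive sheaves is reflexive.
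\end{proof}

Let $s>0$ in Theorem \ref{main}(3), and let $t$ give the maximum. The pair $(t,e+t)$ is admissible. If $v=(r,c)$ is primitive, then $E(v,t,e+t)$ attains the bound. If $v=hv_0$ with $v_0$ primitive, write $t=t_1+\dots+t_h$ with $s/h\ge t_1\ge\dots\ge t_h\ge0$, where at most one $t_i$ differs from $0$ and $s/h$. Then the slope semistable sheaf
$$E(v_0,t_1,0)\oplus\dots\oplus E(v_0,t_{h-1},0)\oplus E(v_0,t_h,e+t)$$
attains the bound.

\subsection{Special cases of low rank}
Consider (4.1). By (\ref{euler}),
$$\chi(E_{2,2},E_{4,4})=\chi(E_{3,3},E_{4,4})=-1,\qquad\chi(E_{3,3},E_{4,5})=\chi(E_{3,3},E_{5,5})=0.$$
By domination, all the nonsplit extensions used in this case exist.
\begin{itemize}
\item For $m=10$ take $E_{r/2,5}^{\oplus2}$ if $r$ is even, and an extension of $E_{3,5}$ by $E_{4,5}$ if $r=7$.
\item For even $r$ and $m\le w+4$ put $V=E_{r/2,r/2}$. If $m=r$, take $V^{\oplus2}$. Otherwise use Lemma \ref{kernel} with $a=2$ and a line bundle $\LL$ on $\Gamma_{m-r}$ with $x(\LL)=0$. Here $S$ is chosen to avoid the singular points of $V$, and $\chi(V,\LL)=(r/2-1)(m-r)\ge2$.
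\item In all other cases take an extension of $E_{r-w,m-w}$ by $E_{w,w}$. For even $r$, a subsheaf of rank $r/2$ and of the same slope has $m(E')\ge m-w>m/2$ by Lemma \ref{ext}. So the extension is Gieseker semistable.
\end{itemize}

For $(r,c)=(7,5)$ let $B$ be an extremal sheaf from (1.2), of class $(4,3,m-3,g(m-6))$. Then $\chi(B,V_3)\le-1$, and we take a nonsplit extension of $B$ by $V_3$.

Let $(r,c)=(6,4)$. For $m=6$ take $V_3^{\oplus2}$. For $7\le m\le10$ use Lemma \ref{kernel} with $V=V_3$, $a=2$ and a line bundle $\LL$ on $\Gamma_{m-6}$ with $2\le\chi(V_3,\LL)\le4$. Then $8-m+3x=\chi(V_3,E)\ge-2$, as required. For $m\ge11$ take a nonsplit extension of $E_{1,m-6}$ by the reflexive sheaf $\Sigma_2(2,2)$ of class $(5,3,6,0)$; it exists by (\ref{euler}). By Lemmas \ref{ext} and \ref{basic}, a subsheaf of rank $3$ and slope $\frac23$ has $m(E')\ge2+(m-6)>m/2$. This completes the proof of Theorem \ref{main}.\qed

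\subsection{Moduli spaces for $c_1=1$}

\begin{proof}[Proof of Theorem \ref{moduli}]
We follow the rank two argument of \cite[Section 4.3]{V26}. Let $\mathcal B$ be the moduli scheme of pure sheaves $T$ of class $(0,1,m,g(m))$. By \cite[Theorem 1.2 and Section 4.2]{V26}, $\mathcal B$ is $\mathbb P^6$, $\mathrm{Gr}(2,5)$ or a $\mathbb P^4$-bundle over $\mathbb P^2$, it carries a universal family, and $\dim\Ext^1(T,T)=6$. By \cite[Lemmas 3.3--3.7]{V26}, each $T$ is the cokernel of an injective map of bundles without intermediate cohomology. So all twists of $T$ have $H^1=0$. Also $T$ is steep, so $H^0(T)=0$ by Lemma \ref{steep}(3).

By Serre duality and (\ref{euler}), $\Ext^i(T,\OO)$ vanishes for $i\ne1$ and has dimension $m+g(m)$ for $i=1$. So these spaces form a vector bundle on $\mathcal B$. Let $\mathcal G$ be its bundle of $r$-dimensional subspaces. It carries a family of extensions
$$0\to\OO^{\oplus r}\to E\to T\to0$$
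with $\Hom(E,\OO)=0$; compare \cite{Lan}.

Such an $E$ is torsion-free. Indeed, a nonzero torsion subsheaf would embed in $T$ with cokernel of dimension $\le1$, and the extension would split. A torsion-free quotient sheaf of $E$ with $c\le0$ is generically generated by sections, hence trivial, hence zero. So $E$ is slope stable.

We obtain a morphism from $\mathcal G$ to the moduli scheme $\mathcal M$. It is surjective by Theorem \ref{structure}. It is injective because $H^0(T)=0$, so that $\OO^{\oplus r}$ is the subsheaf generated by $H^0(E)$. Finally,
$$\dim\Ext^1(E,E)\le r\dim\Ext^1(E,\OO)+\dim\Ext^1(E,T)\le r(m+g(m)-r)+6,$$
and the right side is $\dim\mathcal G$. Hence $\mathcal M$ is smooth. A bijective morphism of smooth complex varieties is an isomorphism.
\end{proof}

\end{document}
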